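\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cstr}[Thm]{Construction}
\newtheorem{Qstn}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\Hall}{\mathrm{Hall}^{\boxtimes}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Hom}{Hom}
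\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{Hall monoidal categories as complete invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Walde attaches a \emph{Hall monoidal category} to every $2$-Segal simplicial groupoid, and in particular to every exact category. We prove that, with integral coefficients, this monoidal category determines the exact category. The result covers all finitary abelian categories, finitely generated modules over commutative Noetherian rings, and coherent sheaves on proper schemes over a field. For finitary exact categories it fails as soon as $2$ is inverted.

We also replace the $2$-Segal hypothesis of Walde's theorem by a weaker condition which is necessary and sufficient. The enlarged construction yields monoidal categories that no $2$-Segal space produces.
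\end{abstract}

\tableofcontents

\section{Introduction}

The Hall algebra of a category records how many flags of each type its objects contain. The first example, due to Steinitz and Hall, comes from finite abelian $p$-groups, and Ringel~\cite{Rin} later obtained positive parts of quantum groups from quiver representations. Already the first example shows that counting loses information. Finite abelian $p$-groups and finite $\F_p[[t]]$-modules have the same Hall algebra, with the same structure constants~\cite[Chapter~II]{Mac}, although only the second category is $\F_p$-linear.

\subsection{The Hall construction}

The flags in an exact category $\A$ form a simplicial groupoid $\X^\A$, Waldhausen's S-construction. Dyckerhoff and Kapranov~\cite{DK}, and independently G\'alvez-Carrillo, Kock and Tonks~\cite{GKT}, traced the associativity of the Hall algebra to the \emph{$2$-Segal conditions} on $\X^\A$. Replacing functions by functors leads to a monoidal category. This was done by Joyal and Street~\cite{JS} for vector spaces over $\F_q$, by Dyckerhoff~\cite{Dyc} for proto-abelian categories, and by Walde in general.

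Throughout, $\V$ is a cocomplete monoidal category whose product preserves colimits in each variable.

\begin{Thm}[{Walde \cite[Theorem 1.2.2]{Wal}}]\label{walde}
Every $2$-Segal simplicial groupoid $\X$ defines a monoidal structure $\Hall_\V(\X)$ on the functor category $[\X_1,\V]$. Simplicial maps induce lax monoidal functors.
\end{Thm}

Later work has moved the construction to categories of spans. Penney~\cite{Pen} showed that every simplicial object gives a lax algebra in spans, and that it is an algebra exactly in the $2$-Segal case. Stern~\cite{Ste} showed that all algebras in spans arise in this way. G\"odicke described their morphisms and bimodules~\cite{God1} and determined the rigid ones~\cite{God2}. Higher analogues are announced in~\cite{GHS}.

Our concern is the monoidal category that remains after spans have been turned into functors. We strengthen the conclusion of Theorem~\ref{walde} for S-constructions, and we make its hypothesis optimal in general.

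\subsection{How much does the construction remember?}

For a commutative ring $k$, write $\Hall_k(\A)$ for $\Hall_\V(\X^\A)$ with $\V$ the category of $k$-modules. Walde points to the weakness of the Hall algebra as an invariant as a reason for going further~\cite[\S 2.4]{Wal}.

\begin{Qstn}
Can $\A$ be recovered from the abstract monoidal category $\Hall_k(\A)$?
\end{Qstn}

We need one mild finiteness condition.

\begin{Def}
An exact category has the \textbf{Miyata property} if every conflation $M\to E\to N$ with $E\cong M\oplus N$ splits.
\end{Def}

\begin{Expl}
The property holds if the category is linear over a commutative ring and its Hom-modules have finite length: apply $\Hom(N,-)$ and compare lengths. This covers all finitary exact categories (those with finite $\Hom$ and $\Ext^1$ groups) and coherent sheaves on proper schemes over a field. It also holds for finitely generated modules over a commutative Noetherian ring, by Miyata's theorem~\cite{Miy}.
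\end{Expl}

The following is our main result.

\begin{Thm}[see Section~\ref{secrec}]\label{main}
Let $\A$ and $\B$ be idempotent complete exact categories with the Miyata property. Then
\[
\Hall_\Z(\A)\simeq\Hall_\Z(\B)\text{ as monoidal categories}
\iff
\A\simeq\B\text{ as exact categories}.
\]
More precisely, every monoidal equivalence $\Phi$ gives rise to an equivalence of exact categories $\theta$. If $\Phi$ is induced by an equivalence of exact categories, then $\theta$ is isomorphic to that equivalence.
\end{Thm}

The equivalence $\Phi$ is not assumed to respect a grading, a forgetful functor or the pointwise tensor product. To our knowledge, no such reconstruction theorem for Hall monoidal categories was known.

\begin{Cor}
The integral Hall monoidal category determines
\begin{enumerate}
\item a commutative Noetherian ring up to isomorphism, and a finite dimensional algebra up to Morita equivalence of rings, when applied to finitely generated modules;
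\item a proper scheme over a field up to isomorphism of schemes, when applied to coherent sheaves.
\end{enumerate}
It also distinguishes finite abelian $p$-groups from finite $\F_p[[t]]$-modules.
\end{Cor}

Part (2) uses Gabriel's theorem that a Noetherian scheme is determined by its category of coherent sheaves~\cite{Gab}.

The choice of integral coefficients matters.

\begin{Thm}[see Section~\ref{secfourier}]\label{fourier}
Let $k$ be a commutative ring in which a prime $\ell$ is invertible and which contains a root of $1+t+\dots+t^{\ell-1}$; for instance $k=\Z[\frac12]$ or $k=\mathbb C$. There are inequivalent, finitary, idempotent complete exact categories $\mathcal P$ and $\mathcal Q$ with $\Hall_k(\mathcal P)\simeq\Hall_k(\mathcal Q)$ as monoidal categories.
\end{Thm}

\begin{Rem}
Additivity matters too. For the proto-abelian category of free $\F_1[G]$-modules, the Hall construction gives modules over the rings $\Z[G\wr S_n]=(\Z G)^{\otimes n}\rtimes S_n$ with the induction product (compare~\cite{Wal}). This depends only on the ring $\Z G$, and Hertweck~\cite{Hw} found non-isomorphic finite groups with isomorphic integral group rings.

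We do not know whether the Miyata property can be omitted, nor whether $\Hall_{\mathbb C}$ distinguishes the module categories of finite rings.
\end{Rem}

\subsection{Are the $2$-Segal conditions necessary?}

The formulas behind Theorem~\ref{walde} define a multicategory $\Hall_\V(\X)$ for every simplicial groupoid. The $2$-Segal conditions say that cutting a simplex into two pieces is an equivalence of groupoids. Our \emph{boundary $2$-Segal condition} (Definition~\ref{defboundary}) keeps this requirement on isomorphism classes, but compares automorphisms only through their effect on the boundary edges.

\begin{Thm}[see Section~\ref{secconstr}]\label{optimal}
For a simplicial groupoid $\X$ the following are equivalent:
\begin{enumerate}
\item $\X$ is boundary $2$-Segal;
\item $\Hall_\V(\X)$ is a monoidal category for every $\V$;
\item $\Hall_\V(\X)$ is a monoidal category for one $\V$ which is not a preorder.
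\end{enumerate}
Maps between such simplicial groupoids induce lax monoidal functors.
\end{Thm}

This class contains the levelwise fundamental groupoid of every $2$-Segal space. It also contains a levelwise finite groupoid whose Hall monoidal category over $\Set$ comes from no $2$-Segal space (Proposition~\ref{pentagon}).

\begin{Rem}
The implication (1)$\Rightarrow$(2) is a form of Day convolution~\cite{Day}; the link between Hall monoidal categories and Day's theory is noted in~\cite{Dyc}. Theorem~\ref{optimal} is much easier than Theorem~\ref{main}, and the two proofs are independent. We do not consider the derivator coefficients also allowed in~\cite{Wal}.
\end{Rem}

\subsection{Notations and conventions}

\begin{itemize}
\item Exact categories are essentially small. We speak of inflations, deflations and conflations, and refer to~\cite{Buh} for their basic properties.
\item We write $G_M=\Aut(M)$. The set $\Ext(N,M)_E$ consists of the classes of conflations $M\to E_0\to N$ with $E_0\cong E$.
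\item Fibers and fiber products of groupoids are $2$-fibers and $2$-pullbacks. As in~\cite{Wal}, the $2$-Segal conditions include unitality.
\item For a set $S$ and $A\in\V$, the coproduct of $S$ copies of $A$ is $S\cdot A$.
\end{itemize}

\section{The Hall construction for arbitrary simplicial groupoids}\label{secconstr}

\subsection{The Hall multicategory}

Let $\X$ be a simplicial groupoid. For $\sigma\in\X_n$, let $e_j\sigma$ be the edge $\{j-1,j\}$ and let $\nu\sigma$ be the edge $\{0,n\}$, which is degenerate if $n=0$. The \textbf{boundary} of $\sigma$ is
\[
\partial\sigma=(e_1\sigma,\dots,e_n\sigma,\nu\sigma)\in\X_1^{n+1}.
\]
Let $1\leqslant i\leqslant m$, $r\geqslant0$ and $n=m+r-1$. Denote by $\sigma^\inn\in\X_r$ the simplex on the vertices $i-1,\dots,i-1+r$ of $\sigma$. Denote by $\sigma^\out\in\X_m$ the simplex on the vertices $0,\dots,i-1,i-1+r,\dots,n$; one vertex is repeated if $r=0$. Since $e_i\sigma^\out=\nu\sigma^\inn$, we get the \textbf{cutting map}
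\begin{equation}\label{cut}
\X_n\longrightarrow\X_m\times_{\X_1}\X_r,\qquad\sigma\longmapsto(\sigma^\out,\sigma^\inn).
\end{equation}
It is a map of groupoids over $\X_1^{n+1}$. The simplicial groupoid $\X$ is $2$-Segal precisely if all cutting maps are equivalences~\cite[\S3.5]{Wal}.

\begin{Cstr}
The objects of the multicategory $\Hall_\V(\X)$ are the functors $\X_1\to\V$. A multimorphism $\varphi\colon(F_1,\dots,F_n)\to H$ is a family
\[
\varphi_\sigma\colon F_1(e_1\sigma)\otimes\dots\otimes F_n(e_n\sigma)\longrightarrow H(\nu\sigma),
\]
natural in $\sigma\in\X_n$. Composition is given by
\[
(\psi\circ_i\varphi)_\sigma=\psi_{\sigma^\out}\circ(1\otimes\varphi_{\sigma^\inn}\otimes1).
\]
\end{Cstr}

Composition is associative, because the two ways of forming a double composite evaluate the three families on the same simplices. Simplicial maps induce multifunctors by restriction. This is the construction of \cite[\S4.2]{Wal} in different words.

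Multimorphisms out of $(F_1,\dots,F_n)$ are corepresented by the left Kan extension
\[
\boxtimes_n(F_1,\dots,F_n)=\nu_!(e_1^*F_1\otimes\dots\otimes e_n^*F_n).
\]
Composing universal multimorphisms gives comparison maps
\begin{equation}\label{compare}
\boxtimes_n(F_1,\dots,F_n)\longrightarrow
\boxtimes_m(F_1,\dots,\boxtimes_r(F_i,\dots,F_{i+r-1}),\dots,F_n).
\end{equation}
We say that $\Hall_\V(\X)$ \textbf{is a monoidal category} if all these maps are invertible, that is, if the multicategory is representable. By~\cite{Her}, representable multicategories are the same as monoidal categories, and multifunctors between them are the same as lax monoidal functors.

\subsection{The boundary $2$-Segal condition}

\begin{Def}\label{defboundary}
A simplicial groupoid is \textbf{boundary $2$-Segal} if every cutting map~\eqref{cut} satisfies the following:
\begin{itemize}
\item[(B1)] it is bijective on isomorphism classes;
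\item[(B2)] for every $\sigma$, the groups $\Aut(\sigma)$ and $\Aut(\sigma^\out,\sigma^\inn)$ have the same image in $\Aut(\partial\sigma)$.
\end{itemize}
\end{Def}

\begin{Expl}\label{spaces}
For a homotopy pullback of spaces, the Mayer--Vietoris sequence shows that the map of fundamental groupoids $\Pi_1(A\times^h_CB)\to\Pi_1A\times_{\Pi_1C}\Pi_1B$ is bijective on isomorphism classes and surjective on automorphism groups. Hence $\Pi_1\Y$ is boundary $2$-Segal for every $2$-Segal space $\Y$. Functors from a space to $\V$ factor through its fundamental groupoid, so the Hall monoidal category of $\Y$ is $\Hall_\V(\Pi_1\Y)$.
\end{Expl}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Fix $F_1,\dots,F_n$. For a groupoid $Y$ with a map $\partial=(e_1,\dots,e_n,\nu)$ to $\X_1^{n+1}$, put $T_Y=\nu_!(\bigotimes_je_j^*F_j)$. Write $Y_{a,b}$ for the fiber over $(a,b)\in\X_1^n\times\X_1$. Then
\begin{equation}\label{coend}
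T_Y(b)\cong\int^{a\in\X_1^n}\pi_0(Y_{a,b})\cdot\bigl(F_1(a_1)\otimes\dots\otimes F_n(a_n)\bigr),
\end{equation}
naturally in $Y$ and $b$. Indeed, a map from either side to $H$ is a family $\bigotimes_jF_j(e_jy)\to H(\nu y)$, natural in $y\in Y$.

The source of~\eqref{compare} is $T_{\X_n}$. To compute the target, write $\boxtimes_r$ pointwise as a colimit over the fibers of $\nu\colon\X_r\to\X_1$ and move this colimit out of the tensor product. Maps from the target to $H$ then become families indexed by $Y=\X_m\times_{\X_1}\X_r$. Thus the target is $T_Y$, and~\eqref{compare} is induced by the cutting map.

For any $Y$ we have
\[
\pi_0(Y_{a,b})\cong\coprod_{[y]\colon\partial y\cong(a,b)}\Aut(\partial y)/\partial\Aut(y).
\]
So (B1) and (B2) together say that the cutting map induces bijections $u_{a,b}$ between all these sets. By~\eqref{coend}, (1) implies (2). Clearly (2) implies (3).

Assume (3) and take $F_j=\X_1(a_j,-)\cdot\mathbf 1$, where $\mathbf 1$ is the unit of $\V$. By~\eqref{coend}, the value of~\eqref{compare} at $b$ is $u_{a,b}\cdot\mathbf 1$. Choose $A,B\in\V$ such that $S=\V(A,B)$ has at least two elements. Applying $\V(-\otimes A,B)$ shows that $\Map(u_{a,b},S)$ is bijective. Hence $u_{a,b}$ is bijective, which proves (1).

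The last assertion holds because simplicial maps induce multifunctors.
\end{proof}

\subsection{Example: a twisted pentagon}

Consider a pentagon with vertex set $[4]=\{0,\dots,4\}$. For $S\subseteq[4]$, let $\Gamma(S)$ be the group of functions $x$ from the set of diagonals contained in $S$ to $\Z/3$ such that $x(c)=-x(d)$ whenever $c\neq d$ share a vertex. Restriction of functions makes
\[
\X_n=\coprod_{\sigma\colon[n]\to[4]}\mathrm B\Gamma(\operatorname{im}\sigma)
\]
a simplicial groupoid; here $\sigma$ runs over the monotone maps.

Under the relation of sharing a vertex, the diagonals form the odd cycle $02,03,13,14,24$. Hence $\Gamma([4])=0$. The diagonals contained in a proper subset $S$ form a path or the empty set, so evaluation at any one of them is an isomorphism $\Gamma(S)\cong\Z/3$.

\begin{Prop}\label{pentagon}
The simplicial groupoid $\X$ is boundary $2$-Segal. There is no $2$-Segal space $\Y$ such that $\Hall_\Set(\X)$ and $\Hall_\Set(\Pi_1\Y)$ are monoidally equivalent.
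\end{Prop}

\begin{proof}
The nerve of $[4]$ is $2$-Segal, so we may check (B1) and (B2) over one $\sigma$ at a time. Let $S$, $S^\out$, $S^\inn$ and $d$ be the images of $\sigma$, of its two pieces and of their common edge. The cutting map is
\[
\mathrm B\Gamma(S)\longrightarrow\mathrm B\Gamma(S^\out)\times_{\mathrm B\Gamma(d)}\mathrm B\Gamma(S^\inn).
\]
If $d$ is not a diagonal, then one of $S^\out,S^\inn$ equals $d$ and the other equals $S$, so the map is an equivalence. If $d$ is a diagonal, then $S^\out$ and $S^\inn$ are proper subsets and the target is equivalent to $\mathrm B\Gamma(d)$. The map is then an equivalence unless $S=[4]$. In that case both sides are connected and $\Aut(\partial\sigma)$ is trivial. So (B1) and (B2) always hold.

Suppose that $\Y$ exists. Among $\Set$-valued functors on a groupoid, the representable ones are the connected projective objects. The given equivalence therefore comes from an equivalence $\X_1\simeq\Pi_1\Y_1$. By~\eqref{coend}, the products of two representable functors record the isomorphism classes of $2$-simplices and the images of their automorphism groups in the boundary. So these data agree for $\X$ and $\Pi_1\Y$.

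Glue triangles of $\Y$ labelled $012$, $023$ and $034$ to a $4$-simplex $y$. Each edge and triangle of $y$ carries the label given by its vertices. The fundamental group of each of the three triangles surjects onto that of each of its diagonals. By the surjectivity in Example~\ref{spaces}, some $g\in\pi_1(\Y_4,y)$ has nonzero image on the edge $02$. Two diagonals sharing a vertex lie in a common triangle of $y$. Hence the images of $g$ on the five diagonals form a nonzero element of $\Gamma([4])$, a contradiction.
\end{proof}

\section{Reconstructing an exact category}\label{secrec}

\subsection{Overview}

The S-construction of an exact category $\A$ is $2$-Segal~\cite{DK}. An object of $\Hall_\Z(\A)$ is a functor from the groupoid of isomorphisms of $\A$ to $\Ab$, and
\begin{equation}\label{product}
(F_1\boxtimes\dots\boxtimes F_n)(E)=\bigoplus_{0=A_0\subseteq\dots\subseteq A_n=E}F_1(A_1/A_0)\otimes\dots\otimes F_n(A_n/A_{n-1}).
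\end{equation}
The sum runs over chains of subobjects in which every inclusion is an inflation. The associators identify all bracketings with this sum.

The underlying category is the product of the categories of $\Z G_M$-modules over all isomorphism classes $M$. We write $F=\bigoplus_MF_M$ accordingly, and say that $F$ \textbf{lives at $M$} if $F=F_M$. We use the following objects:
\begin{itemize}
\item the regular module $R_M=\Z[\Iso(M,-)]$;
\item the trivial module $W_M$ living at $M$, for an abelian group $W$;
\item the constant functor $\uZ=\bigoplus_M\Z_M$.
\end{itemize}
By~\eqref{product}, the group $(R_M\boxtimes R_N)(E)$ is free on the set of conflations $M\xrightarrow iE\xrightarrow pN$. The set of $G_E$-orbits is $\Ext(N,M)_E$, and the stabilizer of $(i,p)$ is
\begin{equation}\label{stabilizer}
\{1+ifp\mid f\colon N\to M\}\cong\Hom(N,M).
\end{equation}

For the rest of Section~\ref{secrec}, let $\A$ and $\B$ be as in Theorem~\ref{main}, and fix a monoidal equivalence $\Phi\colon\Hall_\Z(\A)\to\Hall_\Z(\B)$. The proof has five steps.
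\begin{itemize}
\item The functor $\Phi$ induces a bijection on isomorphism classes, which preserves direct sums.
\item It therefore preserves the split part of the Hall product. After a twist by signs it also preserves the algebra $\uZ$, whose modules are functors on split monomorphisms.
\item The cohomology of the groups~\eqref{stabilizer} detects the kernel of $\Z G_N\to\End(N)$.
\item This lets us recognize the additive functors $\A\to\Ab$ among the $\uZ$-modules, and they determine the additive category $\A$.
\item A summand of a triple product detects the deflations.
\end{itemize}
The facts about group rings that require integral coefficients are proved in Appendix~\ref{appendix}.

\subsection{Objects and direct sums}

The endomorphism ring of the identity functor of $\Hall_\Z(\A)$ is the product of the centers of the rings $\Z G_M$. By Lemma~\ref{idempotents}, its primitive idempotents are the projections $F\mapsto F_M$. Hence there is a bijection $M\mapsto M'$ from the isomorphism classes of $\A$ to those of $\B$ such that $\Phi(F_M)=\Phi(F)_{M'}$ as summands of $\Phi(F)$.

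\begin{Lem}\label{count}
We have $|\Ext(N,M)_E|=|\Ext(N',M')_{E'}|$ in $\mathbb N\cup\{\infty\}$.
\end{Lem}

\begin{proof}
By symmetry we may assume that the right-hand side is finite. Consider the finite $G_{M'}\times G_{N'}$-module $W=\Map(\Ext(N',M')_{E'},\Z/2)$. By Lemma~\ref{order}, $\Phi$ sends $(\Z/2)_E$ to $(\Z/2)_{E'}$. Therefore
\begin{align*}
\Map(\Ext(N,M)_E,\Z/2)&\cong\Hom(R_M\boxtimes R_N,(\Z/2)_E)\\
&\cong\Hom(\Phi R_M\boxtimes\Phi R_N,(\Z/2)_{E'})\\
&\cong\Hom_{G_{M'}}\bigl(\Phi R_M,\Hom_{G_{N'}}(\Phi R_N,W)\bigr).
\end{align*}
The functor $\Hom_{G_{N'}}(\Phi R_N,-)$ computes the underlying group of $\Phi^{-1}(-)$, and likewise for $M$. By Lemma~\ref{order}, the last group has order $|W|$.
\end{proof}

\begin{Prop}\label{sums}
We have $(M\oplus N)'\cong M'\oplus N'$.
\end{Prop}

\begin{proof}
Choose $D\in\A$ with $D'\cong M'\oplus M'$ and put $E=D\oplus N$. By the Miyata property, $\Ext(N,D)_E$ has one element. By Lemma~\ref{count}, so does $\Ext(N',D')_{E'}$. This element of $\Ext^1(N',M')^{\oplus2}$ is fixed by $G_{D'}$, in particular by both elementary matrices, so it is zero. Thus every conflation $D'\to E'\to N'$ splits.

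Lemma~\ref{count} also provides a conflation $M\to D\to M$. In the resulting flag $M\subseteq D\subseteq E$ we have $E/M\cong M\oplus N$. By~\eqref{product}, the composite of inclusion and projection
\[
\bigl((R_M\boxtimes R_M)_D\boxtimes R_N\bigr)_E\longrightarrow R_M\boxtimes R_M\boxtimes R_N\longrightarrow R_M\boxtimes(R_M\boxtimes R_N)_{M\oplus N}
\]
is therefore nonzero. It remains nonzero after applying $\Phi$. So there is a flag $A_1\subseteq A_2\subseteq E'$ in $\B$ with
\[
A_2\cong D',\qquad A_2/A_1\cong M',\qquad E'/A_2\cong N',\qquad E'/A_1\cong(M\oplus N)'.
\]
The conflation $A_2/A_1\to E'/A_1\to E'/A_2$ is a pushout of the split conflation $A_2\to E'\to E'/A_2$. Hence it splits.
\end{proof}

\subsection{The split product and the constant algebra}

Let $F*H$ be the summand of $F\boxtimes H$ indexed by split subobjects. It is the Hall product for the split exact structure, and its associator is the restriction of the associator of $\boxtimes$. (For Hall algebras, the passage to the split structure is studied in~\cite{FG}.) The Miyata property gives
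\[
F*H=\bigoplus_{M,N}(F_M\boxtimes H_N)_{M\oplus N}.
\]
By Proposition~\ref{sums}, $\Phi$ respects this summand. It is thus a monoidal equivalence for $*$ as well.

An algebra for $*$ is a functor $L$ with a unit $\Z\to L(0)$ and natural, associative and unital maps
\begin{equation}\label{mult}
L(A)\otimes L(E/A)\longrightarrow L(E)\qquad(A\subseteq E\text{ split}).
\end{equation}
We call $L$ a \textbf{line algebra} if all $L(E)$ are infinite cyclic and all maps~\eqref{mult} are isomorphisms. The unit is then an isomorphism too. The multiplication of $\Z$ makes $\uZ$ a line algebra.

\begin{Lem}
The algebra $L=\Phi(\uZ)$ is a line algebra.
\end{Lem}

\begin{proof}
Its values are infinite cyclic by Lemma~\ref{order}. The multiplication $\Z_M*\Z_N\to\Z_{M\oplus N}$ is an epimorphism, hence so is $L_{M'}*L_{N'}\to L_{M'\oplus N'}$. Put $E=M'\oplus N'$. The group $G_E$ acts transitively on the split subobjects $A\subseteq E$ with $A\cong M'$ and $E/A\cong N'$, and it acts on $L(E)$ by signs. So the corresponding maps~\eqref{mult} all have the same image. Each is therefore surjective, hence bijective.
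\end{proof}

The isomorphisms~\eqref{mult} make the pointwise tensor product $L\otimes-$ a monoidal autoequivalence for $*$, and it carries the algebra $\uZ$ to $L$. We can therefore write
\begin{equation}\label{twist}
\Phi\cong L\otimes\Psi(-),
\end{equation}
where $\Psi$ is a monoidal equivalence for $*$ and $\Psi(\uZ)\cong\uZ$ as algebras. It induces the same bijection $M\mapsto M'$. Since $\Psi$ commutes with tensoring by abelian groups, we have $\Psi(W_M)\cong W_{M'}$ for every abelian group $W$.

Let $\A_s\subseteq\A$ be the subcategory of split monomorphisms. A right $\uZ$-module structure on $F$ consists of natural maps $F(A)\to F(E)$ for split $A\subseteq E$, compatible with identities and composition. So right $\uZ$-modules are functors $\A_s\to\Ab$, a description familiar from the theory of VI-modules~\cite{Nag}. Thus $\Psi$ lifts to an equivalence
\[
\Psi\colon[\A_s,\Ab]\xrightarrow{\ \simeq\ }[\B_s,\Ab].
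\]

\subsection{Linear representations}

\begin{Def}
Let $J_N$ and $\Lambda_N$ be the kernel and the image of the ring homomorphism $\Z G_N\to\End(N)$. An object $F$ of $\Hall_\Z(\A)$ is \textbf{linear} if $J_NF(N)=0$ for all $N$.
\end{Def}

\begin{Prop}\label{linear}
An object $F$ is linear if and only if $\Psi F$ is linear.
\end{Prop}

\begin{proof}
Fix $N$ and put $E=N\oplus N$. Let $\varphi$ be a morphism between finitely generated projective objects living at $N$. Call $\varphi$ \emph{null} if the induced map
\[
\Ext^1\bigl(P*\varphi,(\Q/\Z)_E\bigr)
\]
vanishes for every finitely generated projective $P$ living at $N$. It suffices to test $P=R_N$. The functor $\Psi$ preserves and reflects null morphisms.

The module $(R_N*R_N)(E)$ is $\Z[C]$, where $C$ is the transitive $G_E$-set of split conflations $N\xrightarrow iE\xrightarrow pN$. Shapiro's lemma and~\eqref{stabilizer} give
\[
H_1(G_E,\Z[C])\cong\End(N),\qquad\Ext^1_{\Z G_E}(\Z[C],\Q/\Z)\cong\Hom(\End(N),\Q/\Z).
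\]
Here $f\in\End(N)$ corresponds to the element $1+ifp$ of the stabilizer of $(i,p)$. The identification does not depend on $(i,p)$, because it is compatible with conjugation.

Right multiplication by $g\in G_N$ on the second factor $R_N$ sends $(i,p)$ to $(i,g^{-1}p)$. Since $1+ifp=1+i(fg)(g^{-1}p)$, it acts on $H_1$ by $f\mapsto fg$. Consequently, right multiplication by $x\in\Z G_N$ is null if and only if $x\in J_N$.

A morphism of free modules is therefore null exactly when its matrix has entries in $J_N$. A null morphism of projectives extends by zero to a null morphism of free modules. It follows that $J_NF(N)=0$ if and only if $\Hom(\varphi,F)=0$ for every null $\varphi$. This condition is preserved and reflected by $\Psi$.
\end{proof}

\begin{Def}
An object $N$ is \textbf{ample} if $1_N\in\End(N)$ is a $\Z$-linear combination of elements $g-1$ with $g\in G_N$.
\end{Def}

\begin{Lem}\label{ample}
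The objects $N^{\oplus n}$ with $n\geqslant2$ are ample, and finite direct sums of ample objects are ample. Moreover $N$ is ample if and only if $N'$ is.
\end{Lem}

\begin{proof}
The span of the elements $g-1$ is closed under multiplication. For $N^{\oplus n}$ it contains the matrix units $e_{ij}$ with $i\neq j$, hence also $e_{ii}=e_{ij}e_{ji}$. For direct sums, use block diagonal automorphisms.

Finally, $N$ is ample if and only if the augmentation maps $J_N$ onto $\Z$. This means that no nonzero trivial module $W_N$ is linear. Now apply Proposition~\ref{linear}.
\end{proof}

\subsection{Additive functors}

Let $\Add(\A)$ be the category of additive functors $\A\to\Ab$. For a summand $M$ in a direct sum decomposition we write $\iota_M$, $\pi_M$ and $e_M=\iota_M\pi_M$ for the inclusion, the projection and the idempotent. Put
\[
K_{M,N}=\{g\in G_{M\oplus N}\mid g\iota_M=\iota_M\}.
\]

\begin{Prop}\label{additive}
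The restriction $\Add(\A)\to[\A_s,\Ab]$ is fully faithful. A functor $F$ lies in its essential image if and only if
\begin{itemize}
\item[(A1)] $F$ is linear, and
\item[(A2)] the map $F(\iota_M)\colon F(M)\to F(M\oplus N)^{K_{M,N}}$ is bijective whenever $N$ is ample.
\end{itemize}
\end{Prop}

The proof uses the classical device of reading off addition and composition from the Steinberg relations among elementary matrices.

\begin{proof}
Let $F$ be linear and $N$ ample. Then $e_N$ is a combination of elements $(1_M\oplus g)-1$ with $g\in G_N$. So $e_N$ and $e_M$ lie in $\Lambda_{M\oplus N}$ and act on $F(M\oplus N)$, and $e_N$ kills the $K_{M,N}$-invariants. Conversely $(g-1)e_M=0$ for $g\in K_{M,N}$. Hence
\[
F(M\oplus N)^{K_{M,N}}=e_MF(M\oplus N).
\]
In particular, additive functors satisfy (A1) and (A2).

Now assume that $F$ satisfies (A1) and (A2), and let $M,N$ be arbitrary. Put $E=M\oplus N\oplus D$ with $D=M^{\oplus2}\oplus N^{\oplus2}$. By Lemma~\ref{ample}, the summands $M$, $N$ and $M\oplus N$ have ample complements in $E$. So $F(M)$, $F(N)$ and $F(M\oplus N)$ embed into $F(E)$ as the images of $e_M$, $e_N$ and $e_M+e_N$. Thus the inclusions induce
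\begin{equation}\label{decomp}
F(M)\oplus F(N)\cong F(M\oplus N).
\end{equation}

For $f\colon M\to N$ let $u_f=1+\iota_Nf\pi_M\in G_{M\oplus N}$. The element $x=(u_f\oplus1_D)-1$ of $\Lambda_E$ satisfies $x=e_Nxe_M$. With respect to~\eqref{decomp} we therefore have
\[
F(u_f)=\begin{pmatrix}1&0\\ \widetilde F(f)&1\end{pmatrix}
\]
for a unique map $\widetilde F(f)\colon F(M)\to F(N)$. We check that $\widetilde F$ is an additive functor extending $F$.
\begin{itemize}
\item The relation $u_{f_1+f_2}=u_{f_1}u_{f_2}$ gives $\widetilde F(f_1+f_2)=\widetilde F(f_1)+\widetilde F(f_2)$.
\item Let $f\colon M\to N$ and $h\colon N\to P$. Extend $u_f$, $u_h$ and $u_{hf}$ by identities to $M\oplus N\oplus P$. By~\eqref{decomp} and functoriality, they act on $F(M)\oplus F(N)\oplus F(P)$ by the corresponding elementary matrices. The relation $u_hu_fu_h^{-1}u_f^{-1}=u_{hf}$ gives $\widetilde F(hf)=\widetilde F(h)\widetilde F(f)$.
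\item Let $j\colon M\to N$ have a retraction $r$. Then $u_j\iota_M=u_r\iota_Nj$ as split monomorphisms $M\to M\oplus N$. Apply $F$ and take the component in $F(N)$. This gives $\widetilde F(j)=F(j)$, and in particular $\widetilde F(1)=1$.
\end{itemize}
If $F$ is the restriction of an additive functor, then $\widetilde F$ is that functor. A natural transformation on $\A_s$ respects~\eqref{decomp} and commutes with each $F(u_f)$, hence with each $\widetilde F(f)$. This proves full faithfulness.
\end{proof}

Write $h^M=\Hom(M,-)\in\Add(\A)$.

\begin{Cor}\label{theta}
The functor $\Psi$ restricts to an equivalence $\Add(\A)\simeq\Add(\B)$. There is an additive equivalence $\theta\colon\A\to\B$ with $\Psi h^M\cong h^{\theta M}$, naturally in $M$.
\end{Cor}

\begin{proof}
Condition (A1) is preserved and reflected by Proposition~\ref{linear}. For (A2), let $Q$ live at $M$. The inclusion $\Z_N\subseteq\uZ$ and the module structure of $F$ define a map
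\begin{equation}\label{saturation}
\Hom(Q,F)\longrightarrow\Hom(Q*\Z_N,F).
\end{equation}
The object $R_M*\Z_N$ is the permutation module on the split monomorphisms $M\to M\oplus N$ with cokernel isomorphic to $N$, that is, on $G_{M\oplus N}/K_{M,N}$. So for $Q=R_M$ the map~\eqref{saturation} is the map in (A2). Both sides turn colimits in $Q$ into limits. Hence (A2) holds if and only if~\eqref{saturation} is bijective for all $M$, all $Q$ living at $M$ and all ample $N$. By Lemma~\ref{ample}, $\Psi$ preserves and reflects this condition.

As $\A$ is idempotent complete, the compact projective objects of $\Add(\A)$ are exactly the $h^M$, and similarly for $\B$. The Yoneda lemma now gives $\theta$.
\end{proof}

\subsection{The exact structure}

It remains to compare conflations. For a morphism $p\colon E\to N$, let $C_p\in\Add(\A)$ be the cokernel of $h^N\to h^E$. Then
\[
\Hom(C_p,F)=\ker F(p),\qquad\Psi C_p\cong C_{\theta p}.
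\]
Encoding exact structures by finitely presented functors goes back to Auslander; see~\cite{Eno}. Our task is to find the functors $C_p$ of deflations inside the Hall product.

For objects $P,U,Q$ of the Hall monoidal category, define
\[
\langle P,U,Q\rangle=\bigl((P*U)\boxtimes Q\bigr)\cap\bigl(P\boxtimes(U*Q)\bigr)\subseteq P\boxtimes U\boxtimes Q.
\]
At an object $Y$, this is the part of~\eqref{product} indexed by those flags $A_1\subseteq A_2\subseteq Y$ for which both $A_1\subseteq A_2$ and $A_2/A_1\subseteq Y/A_1$ split. The construction is additive in each variable, and $\Phi\langle P,U,Q\rangle\cong\langle\Phi P,\Phi U,\Phi Q\rangle$.

The next two lemmas apply to both $\A$ and $\B$.

\begin{Lem}\label{triple}
Let $L$ be any line algebra, let $M,N$ be objects and put $T=N\oplus N$. There are conflations $M\to E_\alpha\xrightarrow{p_\alpha}N$ and an isomorphism
\[
\Hom\bigl(\langle R_M,L_T,R_N\rangle,L\otimes F\bigr)\cong\prod_\alpha\ker F(p_\alpha),
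\]
natural in the additive functor $F$. The family can be chosen to contain any given conflation $M\to E\to N$.
\end{Lem}

\begin{proof}
Let $\mathcal G$ be the groupoid of flags $A_1\subseteq A_2\subseteq Y$ with the two splitting properties and with $A_2/A_1\cong T$, equipped with chosen isomorphisms $M\cong A_1$ and $N\cong Y/A_2$. An element of the left-hand side is a family of maps
\[
L(A_2/A_1)\longrightarrow L(Y)\otimes F(Y),
\]
natural on $\mathcal G$. So it is a product over the isomorphism classes of $\mathcal G$.

A conflation $M\xrightarrow iE\xrightarrow pN$ gives the object $M\subseteq M\oplus T\subseteq E\oplus T$ of $\mathcal G$. Every object is isomorphic to one of these. Indeed, choose a splitting $Y/A_1\cong T\oplus N$ and let $E\subseteq Y$ be the preimage of $N$. Then $M\to E\to N$ is a conflation, and $E$ is the kernel of the projection $Y\to T$. A section of $A_2\to T$ splits this projection.

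The automorphism group $\Gamma$ of this object consists of the matrices
\[
\begin{pmatrix}1+ifp&if_1\\ f_2p&d\end{pmatrix},\qquad f\colon N\to M,\quad f_1\colon T\to M,\quad f_2\colon N\to T,\quad d\in G_T.
\]
The commutator of the elementary matrices $1+if_1$ and $1+f_2p$ is $1+if_1f_2p$, and every $f$ factors through $T$. Hence $\Gamma$ is generated by $G_T$ and these two kinds of elementary matrices.

The first kind acts trivially on $E$ and $Y/E$, and the second acts trivially on $T$ and $Y/T$. By~\eqref{mult}, both act trivially on $L(Y)$. They also act trivially on $A_2/A_1$. The group $G_T$ acts on $L(Y)\cong L(E)\otimes L(T)$ as it does on $L(T)$. Thus $\Gamma$ acts on $L(Y)$ and on $L(A_2/A_1)$ by the same character, and the factor belonging to our object is isomorphic to $F(Y)^\Gamma$.

Let $(x,y)\in F(E)\oplus F(T)$ be invariant. Since $T$ is ample, invariance under $G_T$ gives $y=0$. Invariance under $1+f_2p$ for a split monomorphism $f_2$ gives $F(p)x=0$. Conversely, the matrices above fix every $(x,0)$ with $F(p)x=0$. So $F(Y)^\Gamma=\ker F(p)$.
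\end{proof}

\begin{Lem}\label{retract}
Let $p\colon E\to N$ be an epimorphism which has a kernel. If $C_p$ is a retract of a direct sum of functors $C_{q_\alpha}$ with each $q_\alpha$ a deflation, then $p$ is a deflation.
\end{Lem}

\begin{proof}
Since $C_p$ is finitely generated, it is a retract of a finite subsum. That subsum is $C_q$ for a deflation $q\colon E_1\to N_1$. Lift the maps $C_p\to C_q\to C_p$ to the defining presentations. By the Yoneda lemma we obtain morphisms $a\colon E_1\to E$, $a_0\colon N_1\to N$, $b\colon E\to E_1$, $b_0\colon N\to N_1$ and $s\colon N\to E$ with
\[
pa=a_0q,\qquad qb=b_0p,\qquad ab+sp=1_E.
\]
Then $(a_0b_0+ps)p=p$, so $a_0b_0+ps=1_N$.

Pull back $q$ along $b_0$. This gives a deflation $\tilde q\colon\tilde E\to N$ and a map $\tilde b\colon\tilde E\to E_1$ with $q\tilde b=b_0\tilde q$. Now
\[
\tilde q=(a_0b_0+ps)\tilde q=p(a\tilde b+s\tilde q).
\]
Quillen's ``obscure axiom'' \cite[dual of Proposition 2.16]{Buh} states that if $p$ has a kernel and some composite $pg$ is a deflation, then $p$ is a deflation. This finishes the proof.
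\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An equivalence of exact categories induces a monoidal equivalence by~\eqref{product}. Conversely, let $\Phi$ be given, let $L=\Phi(\uZ)$, and let $\theta$ be the additive equivalence of Corollary~\ref{theta}.

Let $M,N\in\A$ and $T=N\oplus N$, so that $T'\cong N'\oplus N'$. By~\eqref{twist} we have an isomorphism
\begin{equation}\label{transport}
\Hom\bigl(\langle R_M,\Z_T,R_N\rangle,F\bigr)\cong\Hom\bigl(\langle\Phi R_M,L_{T'},\Phi R_N\rangle,L\otimes\Psi F\bigr),
\end{equation}
natural in $F\in\Add(\A)$.

Let $M\to E\xrightarrow pN$ be a conflation. By Lemma~\ref{triple} in $\A$, the functor
\[
F\longmapsto\Hom(C_p,F)\cong\Hom(C_{\theta p},\Psi F)
\]
is a retract of the left side of~\eqref{transport}. The modules $\Phi R_M$ and $\Phi R_N$ are retracts of finite sums of copies of $R_{M'}$ and $R_{N'}$. By Lemma~\ref{triple} in $\B$, the right side is therefore a retract of $\Hom(\bigoplus_\alpha C_{q_\alpha},\Psi F)$ for certain deflations $q_\alpha$ of $\B$. The Yoneda lemma in $\Add(\B)$ shows that $C_{\theta p}$ is a retract of $\bigoplus_\alpha C_{q_\alpha}$. The morphism $\theta p$ is an epimorphism with a kernel, so it is a deflation by Lemma~\ref{retract}.

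The modules $\Phi R_M$ and $\Phi R_N$ are also generators, so $R_{M'}$ and $R_{N'}$ are retracts of finite sums of copies of them. Reading~\eqref{transport} from right to left, the same argument shows that $\theta^{-1}$ preserves the deflation in every conflation with end terms $M'$ and $N'$. Hence $\theta$ and $\theta^{-1}$ preserve all deflations. They preserve kernels, so they preserve conflations.

Finally, suppose that $\Phi F=F\circ\theta_0^{-1}$ for an equivalence of exact categories $\theta_0$. Then $L=\uZ$ and $\Psi h^M\cong h^{\theta_0M}$ naturally in $M$, whence $\theta\cong\theta_0$.
\end{proof}

\section{Example: a Fourier transform between Hom and Ext}\label{secfourier}

Let $k$ and $\ell$ be as in Theorem~\ref{fourier}, and let $\zeta\in k$ be the given root. Since $\prod_{a=1}^{\ell-1}(1-\zeta^a)=\ell$, the differences $\zeta^a-\zeta^b$ with $a\neq b$ in $\F_\ell$ are units. Every $k$-linear representation of a finite $\F_\ell$-vector space is thus the direct sum of its weight spaces.

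We define two categories from pairs $V=(V_1,V_2)$ of finite dimensional $\F_\ell$-vector spaces.
\begin{itemize}
\item The objects of $\mathcal P$ are the pairs $V$. Morphisms are linear maps $V_1\oplus V_2\to W_1\oplus W_2$ which carry $V_2$ into $W_2$. We give $\mathcal P$ the split exact structure.
\item The objects of $\mathcal Q$ are the pairs $V$ equipped with a linear map $x\colon V_2\to V_1$. This is the abelian category of representations of the quiver $A_2$.
\end{itemize}
The category $\mathcal P$ is equivalent to the category of projective objects of $\mathcal Q$. Both categories are finitary and idempotent complete. They have two and three indecomposable objects respectively, so they are not equivalent.

The proof combines Mackey's description of representations of a semidirect product with the orthogonality calculation behind the Fourier transform of quiver Hall algebras~\cite{SV}.

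\begin{proof}[Proof of Theorem~\ref{fourier}]
Every isomorphism $V\to W$ in $\mathcal P$ is uniquely of the form $g(1+n)$, where $g=(g_1,g_2)$ is a graded isomorphism and $n\in\Hom(V_1,V_2)$. For $F\in\Hall_k(\mathcal P)$ decompose
\[
F(V)=\bigoplus_{x\colon V_2\to V_1}\widehat F(V,x),
\]
where $1+n$ acts on $\widehat F(V,x)$ by $\zeta^{\tr(xn)}$. A graded isomorphism $g$ carries the summand of $x$ to the summand of $g_1xg_2^{-1}$. Conversely, such a system of summands and maps determines $F$. So $F\mapsto\widehat F$ is an equivalence between the underlying categories of $\Hall_k(\mathcal P)$ and $\Hall_k(\mathcal Q)$.

We compare multimorphisms. Every flag in $\mathcal P$ is split, hence isomorphic to a graded flag, that is, to a pair of flags in $V_1$ and $V_2$. An isomorphism $g(1+n)$ respects two graded flags if and only if $g$ and $n$ do. A multimorphism $(F_1,\dots,F_r)\to H$ in $\Hall_k(\mathcal P)$ is therefore a family of maps
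\[
F_1(\gr_1V)\otimes\dots\otimes F_r(\gr_rV)\longrightarrow H(V),
\]
indexed by graded flags, which is natural for graded isomorphisms and equivariant for all $1+n$ with $n$ flag-preserving.

The last condition says that the component from the weights $(x_1,\dots,x_r)$ to the weight $x$ vanishes unless
\[
\tr(xn)=\sum_j\tr(x_j\gr_jn)\qquad\text{for all flag-preserving }n.
\]
In bases adapted to the flags, $n$ runs over the block upper triangular matrices. So the equation holds if and only if $x$ is block upper triangular with diagonal blocks $x_j$. Equivalently, the flag is a flag of subrepresentations of $(V,x)$ with subquotients $(\gr_jV,x_j)$.

The remaining components are thus exactly the data of a multimorphism $(\widehat F_1,\dots,\widehat F_r)\to\widehat H$ in $\Hall_k(\mathcal Q)$. This bijection respects composition, since it only decomposes linear maps into their weight components. We obtain an equivalence of representable multicategories, hence a monoidal equivalence.
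\end{proof}

\appendix
\section{Integral group rings}\label{appendix}

The groups in this appendix may be infinite.

\subsection{Central idempotents}

The following fact is well known; the argument is Kaplansky's positivity trick.

\begin{Lem}\label{idempotents}
The only central idempotents of $\Z G$ are $0$ and $1$.
\end{Lem}

\begin{proof}
Let $x\mapsto x^*$ be the involution induced by $g\mapsto g^{-1}$, and write $x_g$ for the coefficients of $x$. If $e$ is a central idempotent, then $f=ee^*$ satisfies $f=ff^*$. Thus $f_1=\sum_gf_g^2$, which forces $f\in\{0,1\}$. If $f=0$, then $\sum_ge_g^2=f_1=0$ and $e=0$. If $f=1$, then $e$ is invertible and $e=1$.
\end{proof}

\subsection{Morita equivalences}

We use Swan's theorem (\cite{Swa}; see \cite[Theorem 32.11]{CR}): if $\bar G$ is a finite group and $P$ is a finitely generated projective $\Z\bar G$-module, then $\Z_{(\ell)}\otimes P$ is free over $\Z_{(\ell)}\bar G$ for every prime $\ell$.

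\begin{Lem}\label{order}
Let $\Phi$ be an equivalence from the category of $\Z G$-modules to the category of $\Z H$-modules. Then $|\Phi W|=|W|$ for every finite module $W$, and the image of the trivial module $\Z$ is infinite cyclic as an abelian group.
\end{Lem}

\begin{proof}
By Morita theory, $\Phi\cong P\otimes_{\Z G}-$ for a bimodule $P$ which is finitely generated projective over $\Z G$. So $\Phi(\Z)$ is free abelian of some finite rank $r$.

A finite simple $\Z G$-module $W$ is a module over $\F_\ell\bar G$ for some prime $\ell$ and some finite quotient $\bar G$ of $G$. By Swan's theorem, $P\otimes_{\Z G}\F_\ell\bar G$ is free over $\F_\ell\bar G$. Taking coinvariants shows that its rank is $r$. Hence $|\Phi W|=|W|^r$. By exactness, this formula holds for all finite $W$.

The inverse equivalence satisfies the same formula with some exponent $s$. Taking $W=\Z/2$ gives $rs=1$, so $r=1$.
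\end{proof}

\end{document}
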